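\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title[Linearity of finitely generated automorphism groups]{Linearity of finitely generated automorphism groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
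\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated group of automorphisms of a projective variety $X$ over an algebraically closed field $k$. When $k$ has positive characteristic, we show that $\Gamma$ embeds in $\GL_n(\Z)\times\GL_m(k)$ for some $n$ and $m$. Over $\CC$ we show that $\Gamma$ is linear when $X$ is rationally connected, when $\dim X\leq 3$, and in several other cases. For these varieties this strengthens the residual finiteness theorem of Bass and Lubotzky from 1983. One ingredient is an integral representation for groups acting on a line bundle, built from Deligne pairings.
\end{abstract}
\maketitle

\section{Introduction}

Automorphism groups of algebraic varieties resemble matrix groups in many ways. Bass and Lubotzky \cite{BL} showed that every finitely generated group of automorphisms of a variety is residually finite, as finitely generated linear groups are. For complex projective varieties the Tits alternative holds as well, see \cite{CWZ}.

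For affine varieties the resemblance stops short of linearity. Mathieu \cite{Mat} found a finitely generated group of automorphisms of the affine plane which is not linear over any commutative ring; see also \cite{Cor}. When $X$ is projective, the kernel of the action of $\Aut(X)$ on the N\'eron--Severi lattice is an algebraic group. A subgroup of $\Aut(X)$ is therefore an extension of a group of integer matrices by a subgroup of an algebraic group. But linearity does not pass to extensions, not even to central ones \cite{Del78}, and one is left with the following problem.

\begin{question}\label{question}
Let $X$ be a projective variety. Is every finitely generated subgroup $\Gamma$ of $\Aut(X)$ linear over some commutative ring?
\end{question}

The answer is yes if $\Gamma$ preserves an ample line bundle. It is also yes if $X$ is normal and $\Aut^0(X)$ is an abelian variety. In that case $\Gamma$ acts with finite kernel on the Picard group of a model of $X$ over a finitely generated field, as in the work of Prokhorov and Shramov \cite{PS}, and \cite{BL} removes the kernel. The difficulty lies in the linear part of $\Aut^0(X)$, which acts trivially on Picard groups and on \'etale cohomology, and we know of no earlier general result that deals with it. It is already felt in the Tits alternative in positive characteristic. Hu \cite{Hu} proved the alternative assuming that $\Gamma\cap\Aut^0(X)$ is finitely generated, and raised the case where only $\Gamma$ is finitely generated.

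Our main result answers Question \ref{question} in positive characteristic, with no condition on the dimension or the singularities of $X$.

\begin{maintheorem}\label{A}
Let $X$ be a projective variety over an algebraically closed field $k$ of characteristic $p>0$. Then every finitely generated subgroup of $\Aut(X)$ embeds in $\GL_n(\Z)\times\GL_m(k)$ for some $n$ and $m$.
\end{maintheorem}

Applying \cite{Tits} to the two projections, one sees in particular that Hu's assumption is not needed for finitely generated $\Gamma$. A single field would not suffice in Theorem \ref{A}. If $E$ is an elliptic curve and $t\in k$ is transcendental, then $\SL_3(\Z)\times\SL_3(\mathbb{F}_p[t])$ acts faithfully on $E^3\times\mathbb{P}^2$. This group contains an infinite elementary abelian $p$-group, which is linear only in characteristic $p$, and the integer Heisenberg group, which is linear only in characteristic $0$.

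In characteristic $0$ we do not settle Question \ref{question} for all varieties. We prove the following, and describe the remaining case in Remark \ref{left}.

\begin{maintheorem}\label{B}
Let $X$ be a complex projective variety, $\widetilde X$ a resolution of $X$, and $R$ a smooth projective model of the base of the maximal rationally connected fibration of $\widetilde X$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi(\widetilde X,\cO_{\widetilde X})\neq 0$;
\item $\kappa(R)\geq\dim R-2$, or $R$ has maximal Albanese dimension;
\item $X$ is normal and the centre of $\Aut^0(X)$ does not contain $\mathbb{G}_a$.
\end{enumerate}
Then every finitely generated subgroup of $\Aut(X)$ embeds in $\GL_m(\CC)$ for some $m$. In particular this holds if $X$ is rationally connected, and if $\dim X\leq 3$.
\end{maintheorem}

Throughout, $k$ is an algebraically closed field and varieties are integral. Algebraic groups, including $\Aut^0(X)$, carry their reduced structure. A group action on a variety is \textit{minimal} if it preserves no nonempty proper closed subset. Subgroups of finite index then act minimally too, the variety is smooth, and every equivariant coherent sheaf is locally free. For a closed subvariety $W\subset X$ and a coherent sheaf $F$ on $X$, we write
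$$J^r_W(F)=\pr_{1*}\big(\pr_2^*F\otimes\cO_{W\times X}/I^r\big),$$
where $I$ is the ideal of the diagonal copy of $W$. This is a coherent sheaf on $W$ whose fibre at a closed point $w$ is $F_w/\mathfrak m_w^rF_w$.

\section{Proof of Theorem \ref{A}}

We reduce the problem to a central connected subgroup of $\Aut^0(X)$. Lemma \ref{theta} disposes of its torus part and Lemma \ref{free} of its unipotent part. Two known results are used.

The first is that the class group of a variety over a finitely generated field is finitely generated \cite[Lemma 2.1]{Sar}; see also \cite{Kahn}. Hence so is the Picard group, if the variety is normal.

The second is the Deligne pairing \cite{Del87,Elk,Duc}; see also \cite[Theorem A.22]{BE} and \cite[\S 6]{EF}. Let $Y$ be a smooth projective variety of dimension $d$ over a field $K$. The pairing assigns to line bundles $L_0,\dots,L_d$ on $Y$ a one-dimensional $K$-vector space $\langle L_0,\dots,L_d\rangle$, with these properties.
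\begin{enumerate}[label=(D\arabic*)]
\item It is functorial for isomorphisms of $(Y,L_0,\dots,L_d)$ over $K$.
\item It is multi-additive. That is, in each variable it takes tensor products to tensor products, compatibly with associativity and commutativity, and these isomorphisms for different variables commute with each other.
\item Multiplication by $\lambda\in K^*$ on $L_i$ induces multiplication by $\lambda^e$, where $e$ is the intersection number of the other $d$ line bundles.
\end{enumerate}
We shall work modulo roots of unity, so sign conventions play no role.

\begin{lemma}\label{theta}
Let $Y$ be a smooth projective variety over $k$, $M$ a line bundle on $Y$, and $\Lambda$ a finitely generated group acting on the pair $(Y,M)$. Then there are a homomorphism $\rho:\Lambda\to\GL_n(\Z)$ and a finite subgroup $\mu\subset k^*$ with the following property: if $g\in\ker\rho$ acts trivially on $Y$ and as a scalar $\lambda$ on $M$, then $\lambda\in\mu$.
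\end{lemma}
\begin{proof}
Choose a finitely generated subfield $K\subset k$ over which $Y$, $M$ and the action are defined, and work over $K$. Let $\mu$ be the finite group of roots of unity in $K$, and put $B=K^*/\mu$, a torsion-free group. As $\Pic Y$ is finitely generated, some positive multiple $\Pi$ of it is free of finite rank. The subgroup $\Pi$ is $\Lambda$-stable and contains an ample class.

Let $d=\dim Y$. Let $j\in\{1,\dots,d+1\}$ be the least integer such that
\begin{equation}\label{vanish}
(M^j\cdot L_1\cdots L_{d-j})=0\quad\text{for all }L_i\in\Pi,
\end{equation}
the condition being empty for $j=d+1$. Put $q=d+1-j$. The multilinear form
$$\delta(L_1,\dots,L_q)=(M^{j-1}\cdot L_1\cdots L_q)$$
on $\Pi^q$ is nonzero. For $j>1$ this follows from the choice of $j$, and for $j=1$ from the presence of an ample class.

For $x=(L_1,\dots,L_q)\in\Pi^q$ consider the $B$-torsor
$$T(x)=\big(\langle M,\dots,M,L_1,\dots,L_q\rangle\setminus\{0\}\big)/\mu,$$
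where $M$ occurs $j$ times. By (D3) and \eqref{vanish}, automorphisms of the $L_i$ act trivially on it. So $T(x)$ depends, up to canonical isomorphism, only on the classes of the $L_i$.

Let $\mathcal T$ be the set of families $t=(t(x)\in T(x))_{x\in\Pi^q}$ which are additive in each variable with respect to (D2). This set is nonempty. Indeed, when all variables but one are fixed, the union of the $T(x)$ is an abelian group, an extension of the free group $\Pi$ by $B$. So we may choose $t$ arbitrarily on $q$-tuples of elements of a basis of $\Pi$, and extend it additively one variable at a time. Additivity in the earlier variables is kept at each step, because both sides of the required identity are additive in the new variable by (D2), and they agree on the basis. Thus $\mathcal T$ is a torsor under $\Hom(\Pi^{\otimes q},B)$.

By (D1), $\Lambda$ acts on $\mathcal T$, compatibly with its action on $\Pi$. Fix $t_0\in\mathcal T$ and write $gt_0=c(g)t_0$, so that $c:\Lambda\to\Hom(\Pi^{\otimes q},B)$ is a cocycle. Let $B_0\subset B$ be generated by the images of the $c(g)$, for $g$ in a finite generating set of $\Lambda$. Then $\Hom(\Pi^{\otimes q},B_0)$ is free of finite rank and $\Lambda$-stable, and it contains $c(g)$ for every $g\in\Lambda$. So $\Lambda$ acts by integral affine maps on $\Hom(\Pi^{\otimes q},B_0)\,t_0$. This action defines $\rho$.

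Suppose $g$ acts trivially on $Y$ and as $\lambda$ on $M$. Then $\lambda\in K^*$, and (D3) gives $c(g)(x)=\lambda^{j\delta(x)}$. If $g\in\ker\rho$, then $c(g)$ is trivial. As $\delta\neq0$, we get $\lambda\in\mu$.
\end{proof}

For complexes of finite rank, the next Lemma is contained in results of Carlsson \cite{Car} and of Avramov, Buchweitz, Iyengar and Miller \cite{ABIM}. We need it for modules of infinite rank, and give a proof by the method of Koszul objects from \cite{BIKO}.

\begin{lemma}\label{free}
Suppose $\operatorname{char}k=p>0$, and let $A=(\Z/p)^s$. Let $C$ be a complex of projective $kA$-modules concentrated in $N$ consecutive degrees. If $H^*(C)\neq0$ and $A$ acts trivially on it, then $s<N$.
\end{lemma}
\begin{proof}
We work in the derived category of $kA$-modules and write $\Hom^t(U,V)=\Hom(U,V[t])$. The ring $S=\Hom^*(k,k)=H^*(A,k)$ is free over a central polynomial subring $k[x_1,\dots,x_s]$ with $\deg x_i=2$. Starting from $M_0=k$, define $M_i$ by exact triangles
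$$M_i\xrightarrow{\ \varphi_i\ }M_{i-1}\xrightarrow{\ x_i\otimes\mathrm{id}\ }M_{i-1}[2]\longrightarrow M_i[1].$$
By induction $\Hom^*(k,M_{i-1})$ is a shift of $S/(x_1,\dots,x_{i-1})$, on which $x_i$ is injective. So $\varphi_i$ kills every map to $M_i$ from a shift of $k$, and hence from a shift of any trivial module.

We claim that if $U$ is an iterated extension of $i$ shifts of trivial modules, then $\varphi_1\cdots\varphi_i$ kills every map $U\to M_i$. Take a triangle $U'\to U\to U''$ in which $U'$ is a shift of a trivial module and $U''$ is an iterated extension of $i-1$ of them. The composite $U\to M_{i-1}$ vanishes on $U'$, so it factors through $U''$. The claim follows by induction.

As $C$ is a bounded complex of projectives, $\Hom^t(C,k)=0$ for $|t|\gg0$. These groups do not all vanish. Otherwise $\Hom^*(C,kA)=0$, because $kA$ is an iterated extension of copies of $k$, and then $C$ is acyclic because $kA$ is an injective cogenerator. Let $t_0$ be the largest $t$ with $\Hom^t(C,k)\neq0$. The long exact sequences show inductively that $\Hom^t(C,M_i)=0$ for $t>t_0$, and that $\Hom^{t_0}(C,M_i)\to\Hom^{t_0}(C,M_{i-1})$ is surjective.

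If $s\geq N$, we get a map $C[-t_0]\to M_N$ whose composite to $M_0$ is nonzero. But truncation exhibits $C$ as an iterated extension of $N$ shifts of trivial modules. This contradicts the claim.
\end{proof}

The following reduction holds in every characteristic.

\begin{lemma}\label{reduction}
Let $X$ be a normal projective variety over $k$. Let $\Gamma\subset\Aut(X)$ be a finitely generated subgroup which does not embed in any $\GL_n(\Z)\times\GL_m(k)$. Then the centre of $\Aut^0(X)$ contains a connected unipotent subgroup $G\neq1$, normalized by $\Gamma$, such that:
\begin{enumerate}
\item[$(*)$] if $\Gamma'\subset\Gamma$ has finite index and $\Gamma'G$ acts linearly on a finite-dimensional $k$-vector space, with $G$ acting algebraically, then $G$ acts trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a subgroup of $\Gamma$ a \textit{kernel} if it is the kernel of a homomorphism $\Gamma\to\GL_n(\Z)\times\GL_m(k)$ for some $n,m\geq1$. An intersection of two kernels is a kernel. No kernel is finite. Indeed, $\Gamma$ is residually finite by \cite{BL}, and finite groups are linear over $\Z$, so a finite kernel would lead to a trivial one.

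Choose a projective model $X_K$ of $X$ over a finitely generated field $K\subset k$ on which $\Gamma$ acts. The group $\Pic X_K$ is finitely generated. Let $\Delta_0$ be the kernel of the action of $\Gamma$ on $\Pic X_K$ modulo torsion. Then $\Delta_0$ fixes the class of a very ample line bundle, so its Zariski closure in $\Aut(X)$ is a linear algebraic group. Choose a kernel $\Delta\subset\Delta_0$ whose closure $\overline\Delta$ is minimal, and let $G$ be the identity component of $\overline\Delta$. Then $G\neq1$, and $\Gamma$ normalizes $G$.

Let $\Gamma'\subset\Gamma$ have finite index, and let $\rho:\Gamma'\to\GL_n(\Z)\times\GL_m(k)$ be a homomorphism. Inducing $\rho$ to $\Gamma$ gives a kernel contained in $\ker\rho$. By the choice of $\Delta$, the group $\Delta\cap\ker\rho$ is dense in $\overline\Delta$. Hence
\begin{equation}\label{dense}
G\cap\ker\rho\ \text{ is Zariski dense in }G.
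\end{equation}
This proves $(*)$.

The group $\Gamma G$ acts by conjugation on $H=\Aut^0(X)$, hence on $\cO_{H,1}/\mathfrak m_1^r$ for every $r$. By $(*)$, $G$ acts trivially on all these spaces. So $G$ is central in $H$. In particular $G$ is commutative, and is the product of a torus $T$ and a unipotent group. It remains to show that $T=1$.

The fixed locus $X^G$ is $\Gamma$-stable, and it is nonempty by Borel's fixed point theorem. Among the subvarieties of $X^G$ that are stable under a subgroup of finite index, choose one, $W$, of least dimension. Its stabilizer $\Gamma'$ acts minimally on it. So $F=J^r_W(\cO_X)$ is a $\Gamma'G$-equivariant vector bundle on the smooth variety $W$, and $G$ acts on it algebraically and $\cO_W$-linearly.

Let $F=\bigoplus F_\chi$ be the decomposition into $T$-weight bundles. The group $\Gamma'$ permutes the nonzero summands, so after shrinking it we may assume that it preserves each of them. Let $F_\chi\neq0$. The group $G$ acts on $M=\det F_\chi$ by a character $\psi$, whose restriction to $T$ is a positive power of $\chi$. Apply Lemma \ref{theta} to the action of $\Gamma'$ on $(W,M)$. It gives $\rho:\Gamma'\to\GL_n(\Z)$ such that $\psi(G\cap\ker\rho)$ is finite. By \eqref{dense} and the connectedness of $G$, the character $\psi$ is trivial, and hence so is $\chi$.

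Thus $T$ acts trivially on $\cO_{X,w}/\mathfrak m_w^r$ for $w\in W$ and all $r$. So it acts trivially on $X$, and $T=1$.
\end{proof}

From now on, $G$ is always required to act algebraically on a $\Gamma'G$-equivariant sheaf. This is preserved by tensor operations, pullbacks and higher direct images.

\begin{proof}[Proof of Theorem \ref{A}]
Automorphisms lift to the normalization, so we may take $X$ normal. Suppose the Theorem fails for $\Gamma$, and let $G$ be given by Lemma \ref{reduction}. As in the proof of that Lemma, choose a subvariety $W\subset X^G$ on which a subgroup $\Gamma'$ of finite index acts minimally. Fix a cover of $W$ by $N$ affine open sets. Since $G$ contains $\mathbb G_a$ and $k$ is infinite of characteristic $p$, there is a subgroup $A\cong(\Z/p)^N$ of $G$.

Let $1\neq a\in A$. The points $w\in W$ where $a$ acts trivially on the fibre of the vector bundle $J^r_W(\cO_X)$ form a closed set. These sets decrease with $r$, and their intersection is empty because $a$ acts nontrivially on every $\cO_{X,w}$. So for large $r$, the group $A$ acts faithfully on every fibre of $F=J^r_W(\cO_X)$. It then acts freely on the frame bundle $\pi:P\to W$ of $F$.

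If $e$ is the rank of $F$, then $\pi_*\cO_P$ is an equivariant quotient of the symmetric algebra of $(F\oplus F^\vee)^{\oplus e}$. So it is an increasing union of $\Gamma'G$-equivariant coherent sheaves. Their cohomology groups are finite-dimensional, so $G$ acts trivially on them by $(*)$. Passing to the limit, $A$ acts trivially on $H^*(P,\cO_P)$, which is nonzero.

Let $C$ be the alternating \v Cech complex of $\pi_*\cO_P$ for our cover. It lies in degrees $0,\dots,N-1$. Its terms are sums of coordinate rings $S$ of affine varieties with a free action of $A$. Such a ring is a Galois extension of $S^A$, so it is projective over $S^A[A]$ and therefore over $kA$. Lemma \ref{free} now gives $N<N$, a contradiction.
\end{proof}

\begin{remark}
Let $X$ be normal, in any characteristic, and suppose the largest connected linear subgroup of $\Aut(X)$ is a torus. Then every finitely generated subgroup of $\Aut(X)$ embeds in some $\GL_n(\Z)$. To see this, run the proof of Lemma \ref{reduction} using only homomorphisms to $\GL_n(\Z)$. The group $G$ is now a torus from the start, and the proof that $T=1$ uses no other representations.
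\end{remark}

\section{Proof of Theorem \ref{B}}

In this section $k=\CC$. The group $G$ of Lemma \ref{reduction} is now a vector group and has no torsion, so Lemma \ref{free} is of no use. The next two Lemmas replace it.

\begin{lemma}\label{growth}
Let $Q$ be a projective variety of dimension $d$ over a field, and $M$ a line bundle with $(M^d)\neq0$. Let $u$ be an endomorphism of a coherent sheaf $F$ which is nonzero at the generic point. Then $u$ is nonzero on $H^*(Q,F\otimes M^m)$ for some $m>0$.
\end{lemma}
\begin{proof}
We may assume $d>0$. Write $h=\sum_ih^i$. For every coherent sheaf $E$ we have $h(E\otimes M^m)=O(m^{\dim\operatorname{Supp}E})$, by \cite[Example 1.2.33]{Laz}. If $E$ has generic rank $e$, there is a coherent sheaf mapping to both $E$ and $\cO_Q^{\oplus e}$ by generic isomorphisms. Hence
\begin{equation}\label{rank}
h(E\otimes M^m)=e\,h(M^m)+O(m^{d-1}).
\end{equation}
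Suppose $u$ is zero on $H^*(Q,F\otimes M^m)$ for all $m>0$. Computing the hypercohomology of the complex $F\otimes M^m\xrightarrow{u}F\otimes M^m$ in two ways, we get
$$2h(F\otimes M^m)\leq h(\ker u\otimes M^m)+h(\operatorname{coker}u\otimes M^m).$$
Both $\ker u$ and $\operatorname{coker}u$ have smaller generic rank than $F$. So \eqref{rank} gives $h(M^m)=O(m^{d-1})$. This contradicts $\chi(M^m)=(M^d)m^d/d!+O(m^{d-1})$.
\end{proof}

Recall that a vector bundle is \textit{unipotent} if it is an iterated extension of trivial line bundles. We shall twice use Ueno's theorem \cite[Theorem 10.9]{Ueno}: if $Z$ is a subvariety of an abelian variety and $B$ is the identity component of its stabilizer under translations, then $Z/B$ is of general type. In particular $\Aut(Z/B)$ is finite.

\begin{lemma}\label{split}
Let a group $\Lambda$ act minimally on a complex abelian variety $A$, by automorphisms that need not fix the origin. Let $E$ be a vector bundle with $\gamma^*E\cong E$ for all $\gamma\in\Lambda$. Then $E=E_u\oplus E'$, where $E_u$ is unipotent, $H^*(A,E')=0$, and every endomorphism of $E$ preserves both summands.
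\end{lemma}
\begin{proof}
Let $\cP$ be the Poincar\'e bundle on $A\times\widehat A$, and write $\cP_x$ for its restriction to $\{x\}\times\widehat A$. An element $\gamma\in\Lambda$ acts by $x\mapsto g(x)+a$, with $g$ a group automorphism. Let it act on $\widehat A$ by $\gamma'=\widehat g^{\,-1}$. Then
\begin{equation}\label{poincare}
(\gamma\times\gamma')^*\cP\cong\cP\otimes\pr_2^*\gamma'^*\cP_a,\qquad\gamma'_*\cP_x\cong\cP_{g(x)}.
\end{equation}
The Fourier--Mukai transform $\Phi(E)=R\pr_{2*}(\pr_1^*E\otimes\cP)$ therefore has $\Lambda$-stable support $S$.

We claim that no positive-dimensional component $Z$ of $S$ contains $0$. Suppose one does. After shrinking $\Lambda$ to a subgroup of finite index, $Z$ is stable. Let $B$ be the identity component of the stabilizer of $Z$ under translations. If $B\neq0$, put $Z'=B$, a $\Lambda$-stable subvariety of $Z$. If $B=0$, then by Ueno's theorem we may shrink $\Lambda$ so that it acts trivially on $Z$, and we let $Z'$ be a resolution of $Z$ with the trivial action.

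In both cases $Z'$ maps into $S$. So for some $i$, the sheaf $R^i\pr_{2*}(\pr_1^*E\otimes\cP|_{A\times Z'})$ has generic rank $r>0$. Let $\Theta$ be its determinant. By \eqref{poincare} we have $\gamma'_*\Theta\cong\Theta\otimes\cP_a^{-r}|_{Z'}$. Hence the morphism
$$\psi:A\to\Pic Z',\qquad x\mapsto\Theta\otimes\cP_x^{-r}|_{Z'}$$
is $\Lambda$-equivariant. It is nonconstant because $Z'\to\widehat A$ is nonconstant.

If $B=0$, every fibre of $\psi$ is $\Lambda$-stable. If $B\neq0$, the image of $\psi$ is a connected component of $\Pic B$. The symmetric line bundles in this component form a finite nonempty $\Lambda$-stable set, and its preimage is $\Lambda$-stable. Either case contradicts minimality, which proves the claim.

Thus $\Phi(E)$ is the direct sum of a complex supported at $0$ and a complex whose support avoids $0$. There are no nonzero maps between the two. By Mukai \cite{Muk}, $\Phi$ is an equivalence of derived categories, under which unipotent bundles correspond, up to shift, to sheaves supported at $0$. The corresponding decomposition of $E$ has the required properties.
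\end{proof}

For the rest of the section, let $X$, $\Gamma$ and $G$ be as in Lemma \ref{reduction}. By a \textit{$\Gamma$-variety} we mean a projective variety $Y$ with an action of $\Gamma'G$ which is trivial on $G$, for some $\Gamma'\subset\Gamma$ of finite index. We shrink $\Gamma'$ whenever convenient. We call $Y$ \textit{active} if it carries an equivariant coherent sheaf on whose generic stalk $G$ acts nontrivially.

\begin{lemma}\label{active}
Let $Y$ be an active $\Gamma$-variety.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Y$ is not a point.
\item Every equivariant resolution of $Y$ is active, and so is every stable subvariety of $Y$.
\item Suppose $Y$ is smooth. Let $f:Y\to Y'$ be an equivariant surjection of $\Gamma$-varieties whose generic fibre $Y_\eta$ has $\chi(Y_\eta,\cO)\neq0$. Then $Y'$ is active.
\item If the action on $Y$ is minimal, then $Y$ is not an abelian variety.
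\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be an equivariant sheaf on $Y$, and let $g\in G$ act nontrivially on its generic stalk. Part (1) is a restatement of $(*)$.

(2) For a resolution, pull back $F$. Let $Z\subset Y$ be a stable subvariety with generic point $\zeta$. It defines a rational point $\xi$ of $Y_{\CC(Z)}$. Let $F_\xi$ be the stalk at $\xi$ of the base change of $F$. The element $g$ acts nontrivially on $F_\zeta$, and so on $F_\xi$ by faithful flatness. By Krull's intersection theorem it acts nontrivially on $F_\xi/\mathfrak m_\xi^rF_\xi$ for large $r$. This is the generic stalk of $J^r_Z(F)$.

(3) Let $n=\dim Y_\eta$. Let $Q$ be the fibre product over $Y$ of $n$ copies of $\mathbb P(\Omega_{Y/Y'})$, and let $h_1,\dots,h_n$ be the tautological line bundles on $Q$. They are equivariant, and $G$ acts trivially on them. The generic fibre $Q_\eta$ of $Q\to Y'$ is a smooth projective variety, of dimension $d$ say.

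On $Q_\eta$, the numbers $\prod_lh_l^{\,n-1+i_l}$ with $i_l\geq0$ and $\sum i_l=n$ are, up to sign, the Segre numbers $s_{i_1}\cdots s_{i_n}$ of $Y_\eta$. By Hirzebruch--Riemann--Roch, $\chi(Y_\eta,\cO)$ is a linear combination of these, so one of them is nonzero. Hence some line bundle $M=\bigotimes h_l^{\otimes a_l}$ has $(M^d)\neq0$ on $Q_\eta$. Apply Lemma \ref{growth} to the endomorphism $g-1$ of the pullback of $F$ to $Q_\eta$. It shows that $g$ acts nontrivially on the generic stalk of some higher direct image of $F_Q\otimes M^m$ on $Y'$.

(4) Suppose $Y=A$ is an abelian variety. By minimality $F$ is locally free. As $G$ is unipotent, $g$ acts on $F$ as $\exp(\nu)$ for a nilpotent endomorphism $\nu\neq0$. It acts on $E=\mathcal End(F)$ as $\exp(\ad\nu)$. Write $E=E_u\oplus E'$ as in Lemma \ref{split}. The section $\nu$ of $E$ lies in $E_u$, since $H^0(A,E')=0$. At the generic point, the Jordan form shows that $\nu$ is in the image of $\ad\nu$. As $\ad\nu$ preserves both summands, it is nonzero on $E_u$. So $g$ acts nontrivially on $E_u$.

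Let $\pi:A^\natural\to A$ be the universal vector extension. The maximal compact subgroup of $A^\natural(\CC)=H_1(A,\CC)/H_1(A,\Z)$ maps isomorphically to $A(\CC)$. Lift translations of $A$ to this subgroup, and lift group automorphisms by functoriality. This lifts the action of the whole automorphism group of the variety $A$ to $A^\natural$. The lifts are affine on the fibres of $\pi$. So the filtration of $\pi_*\cO_{A^\natural}$ by degree along the fibres consists of equivariant vector bundles $U_i$, on which $G$ acts trivially.

We have $H^1(A^\natural,\cO)=0$ by \cite[Th\'eor\`eme 2.4.1]{Lau}. So the unipotent bundle $\pi^*E_u$ is trivial, and in particular globally generated. Therefore $g$ acts nontrivially on
$$H^0(A^\natural,\pi^*E)=\bigcup_iH^0(A,E\otimes U_i).$$
This contradicts $(*)$.
\end{proof}

We shall also need a standard way to make a rational fibration equivariant. Let a group act on a projective variety $V$ and preserve a subfield $\CC\subset L\subset\CC(V)$. The closure in the Hilbert scheme of $V$ of the family of general fibres is a projective model of $L$, on which the group acts by automorphisms. Apply functorial resolution \cite[Chapter 3]{Kol07} to this model and then to the graph. We get an equivariant morphism $V'\to Y$ of smooth projective varieties, where $V'\to V$ is an equivariant resolution and $\CC(Y)=L$.

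\begin{proof}[Proof of Theorem \ref{B}]
We may take $X$ normal. Suppose that a finitely generated group $\Gamma\subset\Aut(X)$ is not linear over $\CC$. Then Lemma \ref{reduction} gives a nonzero vector group $G$ in the centre of $\Aut^0(X)$. This already excludes (c).

Let $f:X'\to Y$ be the equivariant morphism attached to the subfield $\CC(X)^G$. Then $Y$ is a $\Gamma$-variety, and we claim that it is active. By Rosenlicht's theorem \cite{Ros}, the geometric generic fibre of $f$ has an open $G$-orbit. This orbit is a quotient of a vector group, hence an affine space. It defines a $\Gamma G$-stable affine open subset $O$ of the generic fibre $X'_\eta$, whose complement has pure codimension one. Let $D\subset X'$ be the closure of this complement. The union of the generic stalks of the sheaves $f_*\cO_{X'}(mD)$ is the coordinate ring of $O$. Its fraction field is $\CC(X)$, on which $G$ acts nontrivially. This proves the claim.

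The general fibre of $f$ is rational, so $Rf_*\cO_{X'}=\cO_Y$ by \cite[Theorem 7.1]{Kol86}. Under (a) we therefore have $\chi(Y,\cO_Y)\neq0$. By Lemma \ref{active}(3) a point is then active, contradicting Lemma \ref{active}(1).

It remains to exclude (b). We first record three facts about a smooth active $\Gamma$-variety $V$.
\begin{enumerate}[label=(\roman*)]
\item \textit{Some smooth model of the base of the maximal rationally connected fibration of $V$ is active.} The fibration is canonical, so it can be made an equivariant morphism. Its generic fibre has $\chi(\cO)=1$, and Lemma \ref{active}(2) and (3) apply.

\item \textit{If $\kappa(V)\geq0$, there is an active variety of dimension $\dim V-\kappa(V)$.} By \cite[Theorem 14.10]{Ueno}, $\Aut(V)$ acts on each $H^0(V,mK_V)$ through a finite group. So a subgroup of finite index preserves a component of the closure of a general fibre of a pluricanonical map. Now use Lemma \ref{active}(2).

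\item \textit{$V$ does not have maximal Albanese dimension.} Otherwise its image in the Albanese variety is active by Lemma \ref{active}(3). Let $Z$ be a subvariety of this image of least dimension among those stable under a subgroup of finite index. Then $Z$ is active and the action on it is minimal. In the notation of Ueno's theorem, $Z/B$ has a minimal action of a finite group, so it is a point. Thus $Z$ is isomorphic to an abelian variety, contradicting Lemma \ref{active}(1) or (4).
\end{enumerate}

As $f$ has rational general fibre, the maximal rationally connected fibrations of $X'$ and $Y$ have birational bases, by \cite{GHS}. So by (i) we may assume that $R$ is active. By (iii) it does not have maximal Albanese dimension.

Suppose $\kappa(R)\geq\dim R-2$, and let $V$ be an active variety of least dimension. By (ii) and Lemma \ref{active}(1), we have $1\leq\dim V\leq2$. By Lemma \ref{active}(2) the action on $V$ is minimal, so $V$ is smooth. By (i) it is not uniruled, so $\kappa(V)\geq 0$, and then $\kappa(V)=0$ by (ii). By Lemma \ref{active}(1) and (3), we have $\chi(V,\cO_V)=0$. If $V$ is a surface, its $(-1)$-curves are finite in number, so there are none.

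Hence $V$ is an elliptic curve, an abelian surface or a bielliptic surface. The first two are excluded by (iii). A bielliptic surface has a unique elliptic fibration over $\mathbb P^1$, and this fibration has multiple fibres. Their union is stable under all automorphisms, contradicting minimality. This excludes (b).

Finally, a rationally connected variety satisfies (a). Let $\dim X\leq3$. If $X$ is uniruled, then $R$ is non-uniruled of dimension at most $2$, so $\kappa(R)\geq0$ and (b) holds. Otherwise $\mathbb G_a$ cannot act nontrivially on the normalization of $X$, which therefore satisfies (c).
\end{proof}

\begin{remark}\label{left}
The proof shows what a negative answer to Question \ref{question} over $\CC$ would require. An active variety $V$ of least dimension would be smooth and non-uniruled, with $3\leq\dim V<\dim X$ and $\kappa(V)\leq0$. It would carry a minimal action and would not have maximal Albanese dimension. Moreover $\chi(\cO)$ would vanish on $V$, and on the generic fibre of every equivariant morphism from $V$ onto a variety of smaller dimension. A Calabi--Yau manifold of odd dimension with a minimal group of automorphisms is the basic case that our argument does not exclude.
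\end{remark}

\end{document}
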